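# A short proof of uniqueness in the fractional parabolic Calderón problem with Lipschitz coefficients

Claude

*Autonomous unpublished manuscript*

**Abstract.** Banerjee and Senapati proved that exterior measurements determine the potential and the drift in $(\partial_t-\operatorname{div}A(x)\nabla)^s+b\cdot\nabla+q$ when $A$ is Lipschitz. The hard step is a global unique continuation theorem for the fractional operator. We reduce that theorem to classical unique continuation for a uniformly parabolic equation by one explicit identity. The reduction needs no degenerate equation, no heat kernel or off-diagonal estimate, and no moment problem. We include the forward theory and a proof of the classical local result.

## 1. The theorems

Throughout, $n\ge1$, $0<s<1$, $T>0$ and $I=(-T,T)$. The matrix $A(x)$ is real, symmetric, bounded, uniformly elliptic and Lipschitz on $\mathbb R^n$. Put
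$$L=-\operatorname{div}(A\nabla),\qquad \mathcal H=\partial_t+L .$$
We write $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and inner product of $L^2$. The parabolic Sobolev space $\mathbb H^r$ has norm $\|(1+|\xi|^2+|\sigma|)^{r/2}\hat u(\xi,\sigma)\|$. The definition of $\mathcal H^s$ is recalled in §3.

**Theorem 1.** *Let $U\subset\mathbb R^n$ be nonempty and open, and let $u\in L^2(\mathbb R^{n+1})$. If $u=\mathcal H^su=0$ in $U\times I$, then $u=0$ in $\mathbb R^n\times I$.*

Let $\Omega\subset\mathbb R^n$ be bounded and open, $Q=\Omega\times I$ and $\Omega_e=\mathbb R^n\setminus\overline\Omega$. For $f\in C_c^\infty(\Omega_e\times I)$ consider
$$(\mathcal H^s+b\cdot\nabla+q)u=0\ \text{ in }Q,\qquad u=f\ \text{ in }\Omega_e\times I,\qquad u=0\ \text{ for }t\le -T. \tag{1}$$
We assume that $q\in L^\infty(Q)$ and that one of the following holds:

- **(a)** $b=0$;
- **(b)** $s>\frac12$, $\Omega$ is Lipschitz, and $b\in L^\infty(I;W^{1-s,\infty}(\Omega))$.

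As in [CLR, BS], $W^{r,\infty}(\Omega)$ consists of the restrictions of functions $B$ with $(1-\Delta)^{r/2}B\in L^\infty(\mathbb R^n)$. The Dirichlet-to-Neumann map is $\Lambda_{b,q}f=\mathcal H^su|_{\Omega_e\times I}$.

**Theorem 2.** *In either case, (1) has a weak solution, unique for $t<T$. Let $(b_1,q_1)$ and $(b_2,q_2)$ be as above, and let $W_1,W_2\subset\Omega_e$ be nonempty and open. If*
$$\Lambda_{b_1,q_1}f=\Lambda_{b_2,q_2}f\ \text{ in }W_2\times I\qquad\text{for all }f\in C_c^\infty(W_1\times I),$$
*then $q_1=q_2$ and $b_1=b_2$ in $Q$.*

Cases (a) and (b) of Theorem 2 are Theorems 1.1 and 1.2 of Banerjee and Senapati [BS], and Theorem 1 is their Theorem 1.3. We drop two of their hypotheses: that $0$ is not a Dirichlet eigenvalue, and that $u\in\mathbb H^s$ in Theorem 1. Remark 6 discusses the class of drifts printed in their Theorem 1.2.

## 2. Earlier proofs and what is new

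Ghosh, Salo and Uhlmann [GSU] solved the fractional Calderón problem by combining unique continuation with duality. Smooth variable coefficients were treated in [GLX], drifts in [CLR], and $(\partial_t-\Delta)^s$ in [LLR]. For variable coefficients, unique continuation has been obtained by two methods.

**The extension method.** This is the method of [BS]. It uses a degenerate extension problem and its regularity theory, a new Carleman estimate, a doubling inequality, and a blow-up to the constant-coefficient theorem of [LLR]. It finishes with unique continuation for uniformly parabolic equations.

**The moment method.** This shorter method comes from [GU, FGKU]. One applies all integer powers of the local operator and finds that all moments of an auxiliary function vanish. Exponential off-diagonal bounds and a uniqueness theorem for the moment problem show that this function is zero. Local unique continuation again finishes the proof.

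Parabolic versions appear in [LLU], with $A$ the identity outside $\Omega$, and in [LLY], for smooth metrics and sums of powers. Lin and Liu [LL] give a resolvent version for smooth elliptic operators. They show by moments that $(L+\lambda)^{-1}u$ vanishes on the observation set, which is the elliptic counterpart of (7) below.

**The present proof.** The new ingredient is Lemma 4, which to my knowledge has not appeared before. It gives an explicit function $V_s(x,t,z)$ that vanishes for $z<0$ and satisfies
$$(\mathcal H-\partial_z^2)V_s=\mathbf 1_{\{z>0\}}\,\mathcal H^su$$
over any open set where $u=0$. The operator on the left is uniformly parabolic for every $s$. The lemma follows from the ODE satisfied by $1-\cos\eta z$, and convergence needs only the elementary bounds of the spectral theorem. Thus we keep the local theorem with which both earlier methods end, and remove the machinery that precedes it.

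The remaining ideas are known. Adding a variable to turn eigenfunctions into solutions of a single equation is a classical device (see, for example, [Lin]). The density argument in §5 is that of [GSU], and the drift estimate is that of [CLR]. We shorten that section by using the usual exponential weight in time and by comparing solution operators directly. This removes the Fredholm theory, the adjoint problem and the integral identity.

## 3. Standard facts

**Functional calculus.** The operator $L$ is self-adjoint and nonnegative. Its domain is $H^2(\mathbb R^n)$, because $A$ is Lipschitz. By the spectral theorem for $L$ and the Fourier transform in $t$, the operator $\mathcal H$ is unitarily equivalent to multiplication by $\zeta=\lambda+i\sigma$, where $\lambda\ge0$ and $\sigma\in\mathbb R$. This defines functions of $\mathcal H$; powers use the principal branch.

Since $|\zeta|^2=\lambda^2+\sigma^2$, both $\mathcal H$ and $\mathcal H^*=-\partial_t+L$ have domain $\mathbb H^2$. Interpolation gives
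$$\|v\|_{\mathbb H^r}\simeq\|(1+|\mathcal H|)^{r/2}v\|,\qquad 0\le r\le2. \tag{2}$$
Hence $\mathcal H^s:\mathbb H^s\to\mathbb H^{-s}$ is bounded; this is the operator of [BS]. For $u\in L^2$, the distribution $\mathcal H^su$ is defined by $\langle\mathcal H^su,\phi\rangle=(u,(\mathcal H^*)^s\phi)$.

**Balakrishnan's formula [B].** For $u\in L^2$ and $\eta>0$ put
$$R_\eta=(\mathcal H+\eta^2)^{-1}u,\qquad\text{so that}\qquad\|R_\eta\|\le\eta^{-2}\|u\|. \tag{3}$$
With $c_s=\frac2\pi\sin\pi s$, we have $\zeta^s=c_s\int_0^\infty\frac{\zeta}{\zeta+\eta^2}\,\eta^{2s-1}d\eta$. Therefore
$$\langle\mathcal H^su,\phi\rangle=c_s\int_0^\infty(\mathcal HR_\eta,\phi)\,\eta^{2s-1}\,d\eta,\qquad\phi\in C_c^\infty(\mathbb R^{n+1}). \tag{4}$$
Fubini's theorem applies because $|\zeta/(\zeta+\eta^2)|\le\min(1,|\zeta|\eta^{-2})$ and $\phi\in\mathbb H^2$.

**Local unique continuation.** The following result is classical; see [SS, Lin, EF]. It is proved in the Appendix.

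**Proposition 3.** *Let $\mathsf A(y)$ be real, symmetric, bounded, uniformly elliptic and Lipschitz on $\mathbb R^N$, and let $P=\partial_t-\operatorname{div}(\mathsf A\nabla)$. Let $D\subset\mathbb R^N$ be open and connected. Suppose that $V\in L^2_{\rm loc}(D\times I)$ solves $PV=0$ and vanishes on $\omega\times I$, where $\omega\subset D$ is nonempty and open. Then $V=0$.*

Here $PV=0$ means that $(V,P^*\Phi)=0$ for all $\Phi\in C_c^\infty(D\times I)$. This makes sense because $P^*\Phi$ is bounded. We use the proposition with $y=(x,z)\in\mathbb R^{n+1}$ and $P=\mathcal H-\partial_z^2$.

## 4. Proof of Theorem 1

Put $g_\eta(z)=\mathbf 1_{\{z>0\}}(1-\cos\eta z)$ and
$$V_s(z)=c_s\int_0^\infty g_\eta(z)\,R_\eta\,\eta^{2s-1}\,d\eta,\qquad z\in\mathbb R. \tag{5}$$
By (3), the integrand has norm at most $\min(z^2,2\eta^{-2})\,\eta^{2s-1}\|u\|$, which is integrable. So $V_s\in C(\mathbb R;L^2(\mathbb R^{n+1}))$, and $V_s(z)=0$ for $z\le0$.

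**Lemma 4.** *If $u=0$ in an open set $O\subset\mathbb R^{n+1}$, then*
$$(\mathcal H-\partial_z^2)V_s=\mathbf 1_{\{z>0\}}\,\mathcal H^su\qquad\text{in }O\times\mathbb R. \tag{6}$$

*Proof.* In $O$ we have $\mathcal HR_\eta=u-\eta^2R_\eta=-\eta^2R_\eta$. The function $g_\eta$ is $C^1$ and satisfies $g_\eta''+\eta^2g_\eta=\eta^2\mathbf 1_{\{z>0\}}$. Hence, in $O\times\mathbb R$,
$$(\mathcal H-\partial_z^2)(g_\eta R_\eta)=-(\eta^2g_\eta+g_\eta'')R_\eta=\mathbf 1_{\{z>0\}}\,\mathcal HR_\eta .$$
Test against $\Phi\in C_c^\infty(O\times\mathbb R)$ and integrate with respect to $c_s\eta^{2s-1}d\eta$. By Fubini's theorem the left side becomes $(V_s,(\mathcal H^*-\partial_z^2)\Phi)$. By (4) the right side becomes $\langle\mathcal H^su,\int_0^\infty\Phi\,dz\rangle$. ∎

*Proof of Theorem 1.* We may assume that $U$ is a ball. Put $O=U\times I$.

*Step 1: $V_s$ vanishes over $O$.* By (6), $V_s$ solves $(\mathcal H-\partial_z^2)V_s=0$ in $O\times\mathbb R$, and it vanishes for $z<0$. Proposition 3, with $D=U\times\mathbb R$, gives $V_s(z)=0$ in $O$ for every $z$.

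*Step 2: the resolvent vanishes in $O$.* Fix $\phi\in C_c^\infty(O)$ and put $h(\eta)=\eta^{2s-1}(R_\eta,\phi)$. By Step 1 and evenness,
$$J(z):=\int_0^\infty(1-\cos\eta z)\,h(\eta)\,d\eta=0\qquad\text{for all }z\in\mathbb R .$$
Consequently
$$0=J(z+1)+J(z-1)-2J(z)=2\int_0^\infty\cos(\eta z)\,(1-\cos\eta)\,h(\eta)\,d\eta .$$
The function $(1-\cos\eta)h(\eta)$ is integrable by (3), and its cosine transform is zero. Since $h$ is continuous, $h=0$. Thus
$$R_\eta=0\ \text{ in }O\qquad\text{for all }\eta>0. \tag{7}$$

*Step 3: replace $s$ by $\frac12$.* By (7), the function $V_{1/2}(z)$ defined by (5) also vanishes in $O$. The elementary integral
$$\frac2\pi\int_0^\infty\frac{1-\cos\eta z}{\zeta+\eta^2}\,d\eta=\frac{1-e^{-z\sqrt\zeta}}{\sqrt\zeta}\qquad(z>0)$$
shows that $V_{1/2}(z)=\int_0^zE(r)\,dr$, where $E(z)=e^{-z\sqrt{\mathcal H}}u$. Hence $E(z)=0$ in $O$ for all $z>0$.

Because $|\arg\sqrt\zeta|\le\pi/4$, the function $E$ is smooth on $(0,\infty)$ with values in $\mathbb H^2$, and $(\mathcal H-\partial_z^2)E=0$. Proposition 3, with $D=\mathbb R^n\times(0,\infty)$, gives $E(z)=0$ in $\mathbb R^n\times I$. Finally, $E(z)\to u$ in $L^2$ as $z\to0$. ∎

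The reflection $t\mapsto-t$ exchanges $\mathcal H$ and $\mathcal H^*$, so Theorem 1 also holds for $(\mathcal H^*)^s$.

## 5. Proof of Theorem 2

Let $X=\{v\in\mathbb H^s:\operatorname{supp}v\subset\overline Q\}$, and let $X^*$ be its antidual. Define $K,M:X\to X^*$ by
$$\langle Kv,\phi\rangle=\int_Q(b\cdot\nabla v+qv)\,\bar\phi,\qquad M=\mathcal H^s+K .$$
For $f\in C_c^\infty(\Omega_e\times I)$, let $F_f\in X^*$ be the restriction of $\mathcal H^sf$ to $X$. As in [BS], a weak solution of (1) is $u=f+v$ with $v\in X$ and $Mv=-F_f$. The solution is cut off after time $T$; by (9) below, later values do not affect $\mathcal H^su$ for $t<T$.

In case (b), the drift term is the pairing of $\nabla v(t)\in H^{s-1}(\mathbb R^n)$ with $\bar b(t)\phi(t)\in H^{1-s}(\mathbb R^n)$, integrated in $t$. It is well defined by the Kato–Ponce inequality [GO, Theorem 1], which gives
$$\|Bg\|_{H^{1-s}(\mathbb R^n)}\le C\|B\|_{W^{1-s,\infty}(\mathbb R^n)}\|g\|_{H^{1-s}(\mathbb R^n)} .$$
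Thus $|\langle Kv,\phi\rangle|\le C\|v\|_{\mathbb H^s}\|\phi\|_{\mathbb H^r}$, with $r=0$ in case (a) and $r=1-s$ in case (b). In both cases $r<s$. So $K$ is bounded, and for every $\varepsilon>0$,
$$|\langle Kv,v\rangle|\le\varepsilon\|v\|_{\mathbb H^s}^2+C_\varepsilon\|v\|^2. \tag{8}$$

**Lemma 5.** *$M:X\to X^*$ is an isomorphism.*

*Proof.* Let $\mu\ge1$. Multiplication by $e^{\mu t}$ is an automorphism of $X$. Recall that
$$\zeta^s=\frac1{\Gamma(-s)}\int_0^\infty(e^{-\tau\zeta}-1)\frac{d\tau}{\tau^{1+s}},\qquad (e^{-\tau\mathcal H}v)(t)=e^{-\tau L}v(t-\tau). \tag{9}$$
For $v\in C_c^\infty(\mathbb R^{n+1})$, the second formula gives $e^{-\mu t}e^{-\tau\mathcal H}(e^{\mu t}v)=e^{-\tau(\mathcal H+\mu)}v$. The first then gives $e^{-\mu t}\mathcal H^s(e^{\mu t}v)=(\mathcal H+\mu)^sv$. This extends to $v\in X$ by mollification, so
$$e^{-\mu t}Me^{\mu t}=(\mathcal H+\mu)^s+K\qquad\text{as maps }X\to X^* .$$
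For $\operatorname{Re}\zeta\ge0$ we have $\operatorname{Re}(\zeta+\mu)^s\ge\frac12\cos(\frac{\pi s}2)\,(|\zeta|^s+\mu^s)$. By (2),
$$\operatorname{Re}\langle(\mathcal H+\mu)^sv,v\rangle\ge c\big(\|v\|_{\mathbb H^s}^2+\mu^s\|v\|^2\big),$$
with $c>0$ independent of $\mu$. By (8), the operator $(\mathcal H+\mu)^s+K$ is coercive for large $\mu$. The Lax–Milgram theorem completes the proof. ∎

*Proof of Theorem 2.* Lemma 5 gives unique solvability. Let $M_j$ correspond to $(b_j,q_j)$ and put $G_j=M_j^{-1}$. For $f\in C_c^\infty(W_1\times I)$, the two solutions are $u_j=f-G_jF_f$.

The difference $u_1-u_2$ lies in $X$, so it vanishes in $W_2\times I$. By hypothesis, $\mathcal H^s(u_1-u_2)$ vanishes there too. Theorem 1 gives $u_1=u_2$, that is, $G_1F_f=G_2F_f$.

The functionals $F_f$ are dense in $X^*$. Indeed, if they all annihilate some $\phi\in X$, then $\phi=(\mathcal H^*)^s\phi=0$ in $W_1\times I$, and Theorem 1 for the adjoint gives $\phi=0$.

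Hence $G_1=G_2$, and so $M_1=M_2$. In particular,
$$(b_1-b_2)\cdot\nabla\psi+(q_1-q_2)\psi=0\ \text{ a.e. in }Q,\qquad\psi\in C_c^\infty(Q). \tag{10}$$
Choose $\psi=1$ near an arbitrary compact subset of $Q$ to get $q_1=q_2$. Then choose $\psi=x_k$ near that set, for $k=1,\dots,n$, to get $b_1=b_2$. ∎

**Remark 6.** The printed statement of [BS, Theorem 1.2] has $b_j\in L^2(I;W^{1-s,\infty}(\Omega))$ and does not mention $s>\frac12$. However, $\Lambda_{b,q}$ is constructed there, and the theorem is proved, only under (b); see [BS, §§3.4, 5].

Our argument also covers the printed class, for every $s$, whenever the forward problem is well posed. In that class $M_jv$ is still a distribution on $Q$ for $v\in X$. Suppose that for every $F\in X^*$ the equation $M_jv=F$ in $Q$ has a unique solution $G_jF\in X$, with $G_j$ bounded. The proof above gives $G_1=G_2$. For $\psi\in C_c^\infty(Q)$, put $F=M_1\psi\in L^2(Q)\subset X^*$. Then $\psi=G_1F=G_2F$, so $M_2\psi=M_1\psi$, which is (10).

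## Appendix. Proof of Proposition 3

This is the standard Carleman argument with Hörmander's convexified weight, arranged as in [FI]. We may assume that $V$ is real. The symbols $\nabla$ and $\operatorname{div}$ act in $y$.

**Regularity.** By the functional calculus and (2), applied to $P$, the map $1+P:\mathbb H^r\to\mathbb H^{r-2}$ is an isomorphism for $r=0,1,2$. For real $\chi\in C_c^\infty(D\times I)$, the product rule gives
$$P(\chi V)=-(P^*\chi)V-2\operatorname{div}(V\mathsf A\nabla\chi).$$
The right side is in $\mathbb H^{-1}$, so $\chi V\in\mathbb H^1$ for every $\chi$. The right side is therefore in $L^2$, so $\chi V\in\mathbb H^2$.

**Carleman estimate.** Let $\psi(y,t)$ be smooth and real, with $\nabla\psi\neq0$ on a compact set $\Sigma$. We claim that there is $\mu\ge1$ such that, with $\varphi=e^{\mu\psi}$,
$$\|e^{k\varphi}v\|\le\|e^{k\varphi}Pv\| \tag{11}$$
for all large $k$ and all real $v\in\mathbb H^2$ supported in the interior of $\Sigma$.

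By mollification we may take $v$ smooth. Put
$$w=e^{k\varphi}v,\qquad\theta=k\mu\varphi,\qquad Z=\mathsf A\nabla\psi,\qquad a=Z\cdot\nabla\psi,$$
$$\gamma=\mathsf A\nabla w\cdot\nabla w,\qquad\mathcal E=\int\big(\theta|\nabla w|^2+\theta^3w^2\big).$$
Then $\nabla\theta=\mu\theta\nabla\psi$. The functions $Z$ and $a$ are locally Lipschitz, and $a\ge c>0$ on $\Sigma$. Take $k$ so large that $\theta\ge\mu^2$ on $\Sigma$. All constants below are independent of $\mu$, $k$ and $v$.

Direct calculation gives
$$-e^{k\varphi}Pv=S_1+S_2+\theta(\mu a-\operatorname{div}Z+\psi_t)w, \tag{12}$$
where
$$S_1=\operatorname{div}(\mathsf A\nabla w)+\theta^2aw,\qquad S_2=-2\theta Z\cdot\nabla w-2\mu\theta aw-w_t .$$
The last term of (12) has squared norm $O(\mathcal E)$. Integration by parts gives
$$\begin{aligned}
\int\operatorname{div}(\mathsf A\nabla w)\,(-2\theta Z\cdot\nabla w)&=\int\big(2\mu\theta(Z\cdot\nabla w)^2-\mu\theta a\gamma\big)+O(\mathcal E),\\
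\int\operatorname{div}(\mathsf A\nabla w)\,(-2\mu\theta aw)&=\int2\mu\theta a\gamma+O(\mathcal E),\\
\int\operatorname{div}(\mathsf A\nabla w)\,(-w_t)&=\tfrac12\int\partial_t\gamma=0,\\
\int\theta^2aw\,S_2&=\int\Big(\operatorname{div}(\theta^3aZ)-2\mu\theta^3a^2+\tfrac12\partial_t(\theta^2a)\Big)w^2\\
&=\int\mu\theta^3a^2w^2+O(\mathcal E).
\end{aligned}$$
The first identity uses $2\mathsf A\nabla w\cdot\nabla(Z\cdot\nabla w)=Z\cdot\nabla\gamma+O(|\nabla w|^2)$. The error in the second is at most $C\int\mu^2\theta|w||\nabla w|\le C\mathcal E$.

Adding the four identities gives $(S_1,S_2)\ge(c\mu-C)\mathcal E$. On the other hand, (12) gives
$$4(S_1,S_2)\le\|S_1+S_2\|^2\le2\|e^{k\varphi}Pv\|^2+C\mathcal E .$$
For a sufficiently large fixed $\mu$, we obtain $\|w\|^2\le\mathcal E\le\|e^{k\varphi}Pv\|^2$. This is (11).

**Propagation of zeros.** Let $D_0\subset D$ be the largest open set such that $V=0$ on $D_0\times I$. Take $y_0\in D_0$, a ball $B_\rho(y_0)\Subset D$, and an interval $[t_0-\delta,t_0+\delta]\subset I$. Put
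$$\psi=1-\frac{|y-y_0|^2}{\rho^2}-\frac{(t-t_0)^2}{\delta^2}.$$
Choose a real $\chi\in C_c^\infty(D\times I)$ equal to $1$ near $\{\psi\ge0\}$, and let $v=\chi V$.

The support of $v$ avoids $\{y=y_0\}$, so $\nabla\psi\ne0$ near it and (11) applies. Moreover, $Pv$ is supported where $\varphi\le1$. Hence $\|e^{k(\varphi-1)}v\|\le\|Pv\|$ for all large $k$. Letting $k\to\infty$ shows that $V=0$ on $\{\psi>0\}$.

Varying $t_0$, we get $B_\rho(y_0)\subset D_0$. Thus the nonempty open set $D_0$ is also closed in $D$, and so $D_0=D$. ∎

## References

[B] A. V. Balakrishnan, *Fractional powers of closed operators and the semigroups generated by them*, Pacific J. Math. 10 (1960), 419–437.

[BS] A. Banerjee, S. Senapati, *The Calderón problem for space-time fractional parabolic operators with variable coefficients*, arXiv:2205.12509. Numbering refers to the arXiv version.

[CLR] M. Cekić, Y.-H. Lin, A. Rüland, *The Calderón problem for the fractional Schrödinger equation with drift*, Calc. Var. Partial Differential Equations 59 (2020); arXiv:1810.04211.

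[EF] L. Escauriaza, F. J. Fernández, *Unique continuation for parabolic operators*, Ark. Mat. 41 (2003), 35–60.

[FGKU] A. Feizmohammadi, T. Ghosh, K. Krupchyk, G. Uhlmann, *Fractional anisotropic Calderón problem on closed Riemannian manifolds*, arXiv:2112.03480.

[FI] A. V. Fursikov, O. Yu. Imanuvilov, *Controllability of Evolution Equations*, Seoul National University, 1996.

[GLX] T. Ghosh, Y.-H. Lin, J. Xiao, *The Calderón problem for variable coefficients nonlocal elliptic operators*, Comm. Partial Differential Equations 42 (2017), 1923–1961.

[GSU] T. Ghosh, M. Salo, G. Uhlmann, *The Calderón problem for the fractional Schrödinger equation*, Anal. PDE 13 (2020), 455–475.

[GU] T. Ghosh, G. Uhlmann, *The Calderón problem for nonlocal operators*, arXiv:2110.09265.

[GO] L. Grafakos, S. Oh, *The Kato–Ponce inequality*, Comm. Partial Differential Equations 39 (2014), 1128–1157.

[LLR] R.-Y. Lai, Y.-H. Lin, A. Rüland, *The Calderón problem for a space-time fractional parabolic equation*, SIAM J. Math. Anal. 52 (2020), 2655–2688.

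[LLY] R.-Y. Lai, Y.-H. Lin, L. Yan, *Entanglement principle and fractional Calderón problem for nonlocal parabolic operators*, arXiv:2510.18641.

[LLU] C.-L. Lin, Y.-H. Lin, G. Uhlmann, *The Calderón problem for nonlocal parabolic operators*, arXiv:2209.11157.

[Lin] F.-H. Lin, *A uniqueness theorem for parabolic equations*, Comm. Pure Appl. Math. 43 (1990), 127–136.

[LL] Y.-H. Lin, H. Liu, *Sharp entanglement and decay thresholds for fractional elliptic operators*, arXiv:2611.34585.

[SS] J.-C. Saut, B. Scheurer, *Unique continuation for some evolution equations*, J. Differential Equations 66 (1987), 118–139.
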